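# The small-diffusion limit of cooperative elliptic systems with drifts in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weakly coupled elliptic systems in which each component has its own drift. For generic gradient or Morse–Smale drifts, in any dimension and for any number of components, we determine the limit of the principal eigenvalue as the diffusion vanishes. It is the least transport eigenvalue of an open set in which switching between the drifts connects any two points. The local values that govern the scalar problem never give the limit. On closed manifolds we show that the whole spectrum converges, with multiplicities, to a discrete set of resonances of the first-order system.

## 1. Introduction

Let $X$ be a closed connected Riemannian manifold of dimension $N$. Let $b_1,\dots,b_m$ be smooth vector fields and let $M$ be a smooth real $m\times m$ matrix function. For $0\le d\le1$ put
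$$(P_du)_i=-d\Delta u_i-b_i\cdot\nabla u_i+\sum_jM_{ij}u_j .$$
We consider $P_d$ on $X$ and on smooth domains $\Omega\subset X$. Bounded domains of $\mathbb R^N$ are included by taking $X$ to be a large flat torus.

The system is *cooperative* if $M_{ij}<0$ for $i\ne j$. For $d>0$ it then has a principal eigenvalue $\lambda_d$, which is real and has the least real part. The problem is to find $\lim_{d\to0}\lambda_d$ and the part of the domain that determines it.

### Previous results

For one equation, the limit was found by Kifer [K] under hyperbolicity assumptions, and by Chen and Lou [CL] for gradient drifts with Neumann conditions. Call equilibria and periodic orbits *critical elements*. For a critical element $\sigma$ of $b_i$, set
$$\gamma_i(\sigma)=\text{(time average of $M_{ii}$ on $\sigma$)}+\text{(sum of the positive Lyapunov exponents of $\sigma$)} .$$
We use the following case of Kifer's theorem.

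> If $b_i$ is Morse–Smale, the principal eigenvalue of $P_{i,d}=-d\Delta-b_i\cdot\nabla+M_{ii}$ on $X$ tends to $\min_\sigma\gamma_i(\sigma)$.

For Lipschitz drifts the limit can fail to exist [Zh]. Convergence of the whole spectrum is known for a single Anosov drift (Dyatlov–Zworski [DZ]) and for a single Morse–Smale gradient drift (Dang–Rivière [DR]).

Systems without drift were treated by Dancer [D] and by Lam and Lou [LL]. For different drifts, the best result I know is due to Liu [L]. It solves the Neumann problem for $N=1$, $m=2$, and shows that whole intervals can determine the limit. It defers higher dimensions to later work. Its method matches boundary layers at the ends of the intervals.

### Hypotheses

Let $\phi_i^t$ be the flow of $b_i$. Its lift $\Phi_i^t$ to $T^*X$ is the Hamiltonian flow of $p_i(x,\xi)=\xi(b_i(x))$. Let $\mathsf H_i$ be the generator of $\Phi_i^t$, and put $\Sigma_i=\{p_i=0,\ \xi\neq0\}$.

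A *ray* is a continuous curve $(x(t),\xi(t))$ made of finitely many *flights*. Each flight is an orbit segment of some $\Phi_i^t$ lying in $\Sigma_i$. We use two conditions.

**(B)** For $i\ne j$, the brackets $\operatorname{ad}_{b_i}^kb_j$ and $\operatorname{ad}_{b_j}^kb_i$, $k\ge0$, together span every tangent space.

**(T)** No ray defined on all of $\mathbb R$ has $\sup_t|\xi(t)|<\infty$.

### The transport value

For a cooperative system, let $(x_t,i_t)$ be the process that follows $\dot x=b_i(x)$ and switches from $i$ to $j$ at rate $-M_{ij}(x)$; see [BH]. Put $c_i=\sum_jM_{ij}$. For an open set $U$, the solution operator of $\partial_tu+P_0u=0$ with zero incoming data is
$$(\mathcal S^U_tf)_i(x)=\mathbb E_{x,i}\Big[e^{-\int_0^tc_{i_s}(x_s)\,ds}f_{i_t}(x_t);\ x_s\in U\text{ for }0\le s\le t\Big].$$
Its decay rate in $L^1$ is
$$\Lambda(U)=\sup\Big\{\lambda:\int_0^\infty e^{\lambda t}\|\mathcal S_t^U\mathbf 1\|_{L^1}\,dt<\infty\Big\}\in(-\infty,\infty].$$

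Write $x\to y$ if a finite concatenation of forward orbits of the $b_i$ leads from $x$ to $y$ inside $\Omega$. A *cell* is a class of the relation $x\to y\to x$ that has nonempty interior. Compositions of flows are diffeomorphisms, so cells are open. For two drifts on an interval, the cells are the components of $\{b_1b_2<0\}$, which are the transport intervals of [L].

### New results

**Theorem A (principal eigenvalue).** Let $m\ge2$ and let the system be cooperative, with Morse–Smale drifts satisfying (B) and (T). Let $\Omega$ be $X$, or a smooth domain whose boundary meets no critical element. Let $\lambda_d$ be the principal Dirichlet eigenvalue in $\Omega$.

1. With the minimum taken over the cells $D$ of $\Omega$, and $\min\emptyset=\infty$,
$$\lim_{d\to0}\lambda_d=\Lambda(\Omega)=\min_D\Lambda(D).$$
2. If the limit is finite, each minimizing cell carries a nonzero $w\ge0$ in $L^1$ with $\mathcal S^D_tw=e^{-\Lambda(D)t}w$. In particular $P_0w=\Lambda(D)w$ in $D$.
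3. The limit is strictly less than $\gamma_i(\sigma)$ for every critical element $\sigma\subset\Omega$ of every $b_i$.
4. If all drifts point strictly inward on $\partial\Omega$, the principal Neumann eigenvalue has the same limit.

**Theorem B (whole spectrum).** Assume only (B) and (T), let $M$ be arbitrary, and consider $P_d$ on $X$.

1. The resolvent $(P_0-\lambda)^{-1}:C^\infty\to\mathcal D'$ continues meromorphically from $\operatorname{Re}\lambda\ll0$ to $\mathbb C$, with finite-rank polar parts. Call its poles *resonances*, and the rank of the residue their *multiplicity*.
2. As $d\to0$, the eigenvalues of $P_d$ converge to the resonances, with algebraic multiplicities, uniformly on compact sets. Near a resonance $\lambda_*$ of multiplicity $k$ they equal $\lambda_*+O(d^{1/k})$. If $k=1$, the eigenvalue has a complete asymptotic expansion in integer powers of $d$.
3. If the system is cooperative, then $\Lambda(X)$ is a resonance and $\lambda_d\to\Lambda(X)$.

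**Theorem C (genericity).** Conditions (B) and (T) hold for $(\nabla f_1,\dots,\nabla f_m)$ when $(f_i)$ lies in a residual subset of $C^\infty(X)^m$. They also hold on a residual set of $m$-tuples of smooth Morse–Smale fields.

For the gradient of a Morse function, (T) for rays with one flight is Smale's transversality condition. So Theorem A applies to generic gradient drifts in every dimension. By Peixoto's theorem it also applies to generic smooth drifts on closed orientable surfaces.

Condition (T) cannot be dropped from Theorem B. On the two-torus take $b_1=\partial_x$, $b_2=\partial_y$, $M_{ii}=1$ and $M_{12}=M_{21}=-1$. Then (B) holds, but the modes $e^{\mathrm iky}$ give eigenvalues of $P_0$ that accumulate at $1$.

Two situations that [L] treats on an interval are not covered here. One is a common zero of two drifts, which is not generic. The other is a Neumann boundary where some drift points outward.

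### Method

For a single drift, one uses a Sobolev space whose order is monotone along the lifted flow [FS, DZ]. For a system, the different flows impose competing requirements on the order. We show that (T) lets us choose one order for each component, all arbitrarily close to each other (§2). By (B), each switch gains a fixed fraction of a derivative, which pays for the mismatch (§3). This gives Theorem B (§4). Positivity then handles the boundary and localizes the problem to cells (§5).

We write $\|\cdot\|_t$ for the $H^t$ norm and $\|\cdot\|$ for the $L^2$ norm. Constants never depend on $d$.

## 2. Escape functions

Assume (T). Let $S$ be the unit cosphere bundle, $S_i=S\cap\Sigma_i$, and $\hat\Phi_i^t$ the induced flow on $S$. Functions on $S$ are extended to be homogeneous of degree zero.

A zero of $dp_i$ in $\Sigma_i$ would be a constant ray. By homogeneity, $S_i$ is therefore a regular level set of $p_i|_S$.

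Let $E_i^s$ and $E_i^u$ be the sets of points of $S_i$ whose $\Phi_i$-orbit is bounded in forward and in backward time, respectively. They are disjoint by (T). The first lemma is the classical quasi-Anosov argument of Mañé [M].

**Lemma 2.1.** The sets $E_i^s$ and $E_i^u$ are compact. Their covectors decay uniformly exponentially in forward and in backward time, respectively. On $S_i\setminus E^s_i$ we have $\hat\Phi^t_i\rho\to E^u_i$ as $t\to\infty$, locally uniformly.

*Proof.* Drop the index $i$. There is $T$ such that
$$\max(|\Phi^{-T}\rho|,|\Phi^T\rho|)\ge2|\rho|\qquad(\rho\in\Sigma).\tag{2.1}$$
Otherwise take unit covectors violating (2.1) with $T\to\infty$. If their orbits on $[-T,T]$ are uniformly bounded, a subsequence converges to a bounded ray. If not, recentre each orbit at its maximum and normalize it there. Growth is at most exponential, so both endpoints recede to infinity, and again we obtain a bounded ray.

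Put $n_k=|\Phi^{kT}\rho|$. If $n_{k+1}>n_k/2$, then (2.1) gives $n_{l+1}\ge2n_l$ for all $l>k$. Thus $E^s$ is defined by the closed conditions $n_{k+1}\le n_k/2$, $k\ge0$. Reversing time treats $E^u$.

If $\rho\notin E^s$, the doubling starts at a common time in a neighbourhood of $\rho$. Hence every limit point of $\hat\Phi^{t_l}\rho_l$, with $\rho_l\to\rho$ and $t_l\to\infty$, has a bounded backward orbit. ∎

Put $E^u=\bigcup_iE^u_i$ and $E^s=\bigcup_iE^s_i$.

**Lemma 2.2.** For each $n\geq1$ there is a continuous $g:S\to[0,1]$ such that $g=0$ on $E^u$, $g=1$ on $E^s$, and
$$g(\hat\Phi_i^t\rho)\le g(\rho)+1/n\qquad(\rho\in S_i,\ t\ge0,\ 1\le i\le m).$$

*Proof.* A *chain* is a finite succession of flights, projected to $S$, and of arbitrary jumps in $S$. We claim that for some $\eta>0$, every chain from $E^u$ to $E^s$ with at most $n$ flights has total jump length at least $\eta$.

Suppose not, and take such chains with total jump length tending to zero. Lift each to $T^*X$ so that the jumps preserve $|\xi|$. Attach the decaying backward orbit at its start and the decaying forward orbit at its end. Translate time and rescale so that $|\xi|$ has maximum $1$, attained at $t=0$. A subsequence converges locally uniformly to a bounded ray with at most $n+2$ flights. This contradicts (T).

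Define the cost of a chain to be its number of flights plus $n/\eta$ times its total jump length. Let $c(\rho)$ be the infimum of the costs of chains from $E^u$ to $\rho$. Then $g=\min(1,c/n)$ is Lipschitz and has the required properties. ∎

**Proposition 2.3.** For all $L,\delta>0$ there are real $\mu_i,q_i\in C^\infty(S)$ such that $|\mu_i-\mu_j|<\delta$ and $G_i=\mu_i\log|\xi|+q_i$ satisfies
$$\mathsf H_iG_i\ge L\quad\text{on }\Sigma_i\cap\{|\xi|\ge1\}.$$

*Proof.* Take $g$ from Lemma 2.2 and fix $i$. For $0\le k<n$ choose a smooth $\chi_k\ge0$ on $S_i$, supported in $\{g>k/n\}$ and positive on $\{g\ge(k+1)/n\}$. Put
$$w_k=\int_0^\infty\chi_k\circ\hat\Phi_i^t\,dt .$$
By Lemma 2.1, $w_k$ is smooth off $E^s_i$, and there $\mathsf H_iw_k=-\chi_k$. It tends to $\infty$ at $E_i^s$. It vanishes on $E^u_i$ and, by Lemma 2.2, on $\{g\le(k-1)/n\}$.

Let $\theta$ be smooth and nondecreasing, with $\theta(0)=0$ and $\theta=1$ on $[1,\infty]$. For large $C$, the function $\theta(Cw_k)$ is smooth on $S_i$ and equals $1$ on $\{g\ge(k+1)/n\}$. So $h=\frac1n\sum_k\theta(Cw_k)$ satisfies
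$$\mathsf H_ih\le0,\qquad h|_{E^u_i}=0,\qquad h|_{E^s_i}=1,\qquad|h-g|\le2/n.$$
Extend $h$ smoothly to $S$ with $|h-g|\le3/n$. Put $\nu_i=1-2h$ and $a=\nu_i\,\mathsf H_i\log|\xi|$.

By Lemma 2.1, every invariant probability measure on $S_i$ is carried by $E_i^u\cup E^s_i$. It therefore gives $a$ a mean of at least some $c>0$, where $c$ does not depend on $n$ or $i$. By compactness, $\frac1T\int_0^Ta\circ\hat\Phi_i^t\,dt\ge c/2$ on $S_i$ for large $T$.

Set $q=\frac1T\int_0^T(T-t)\,a\circ\hat\Phi^t_i\,dt$. Then $a+\mathsf H_iq$ equals this time average. Hence $\mathsf H_i(\nu_i\log|\xi|+q)\ge c/2$ on $\Sigma_i\cap\{|\xi|\ge1\}$.

Take $\mu_i=(2L/c)\nu_i$ and $q_i=(2L/c)q$. Then $|\mu_i-\mu_j|\le24L/(cn)$, which is less than $\delta$ for large $n$. ∎

## 3. Resolvent estimates

Let $Z_i=b_i\cdot\nabla+\frac12\operatorname{div}b_i$, which is skew-adjoint. Put $J=(1-\Delta)^{1/2}$ and, for large real $\omega$,
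$$B_{i,d}=(P_{i,d}+\omega)^{-1}.$$
When $d=0$, this operator maps $C^\infty$ into any prescribed Sobolev space once $\omega$ is large. That justifies the computations below for smooth data. The estimates then extend by density.

**Lemma 3.1.** For $t$ in a bounded interval and all large $\omega$, the function $u=B_{i,d}f$ satisfies
$$\omega\|u\|_t+\|Z_iu\|_t+d\|u\|_{t+2}\le C\|f\|_t,$$
with $C$ independent of $\omega$. The same holds for $B_{i,d}^*$ and for $(\omega-d\Delta-Z_i)^{-1}$.

*Proof.* Since $[\Delta,Z_i]$ has order two,
$$\|(\omega-d\Delta-Z_i)u\|^2\ge\omega^2\|u\|^2+2\omega d\|\nabla u\|^2+d^2\|\Delta u\|^2+\|Z_iu\|^2-Cd\|u\|_1^2 .$$
For large $\omega$ the last term is absorbed, and so is any perturbation of order zero. Conjugation by $J^t$ produces only such a perturbation. ∎

The next lemma says that a switch gains regularity. It is related to the smoothing of Radon transforms of finite type [CNSW]. We give a direct proof that is uniform in $d$.

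**Lemma 3.2.** Assume (B). There is $\varepsilon\in(0,1)$, depending only on the drifts, such that for $i\ne j$ and $a\in C^\infty(X)$,
$$\|B_{i,d}\,a\,B_{j,d}\|_{L^2\to H^\varepsilon}\le C,$$
uniformly for large $\omega$.

*Proof.* Write $\|u\|_{(j)}=\|u\|+\|Z_ju\|$. It suffices to prove
$$|\langle J^\varepsilon u,v\rangle|\le C\|u\|_{(j)}\|v\|_{(i)}.\tag{3.1}$$
Indeed, take $u=aB_{j,d}f$ and $v=J^{-\varepsilon}B_{i,d}^*J^\varepsilon g$. By Lemma 3.1 the right side is at most $C\|f\|\|g\|$.

We use the semiclassical calculus of [Zw]. Decompose $J^\varepsilon$ into dyadic pieces at frequencies $h^{-1}$, and use a finite partition of unity in phase space. This reduces (3.1) to the bound
$$|\langle\operatorname{Op}_h(q)u,v\rangle|\le Ch^{c}\|u\|_{(j)}\|v\|_{(i)}$$
for some $c>0$, where $q$ is supported near a given nonzero covector.

We have $\mathsf H_j^kp_i=\xi(\operatorname{ad}^k_{b_j}b_i)$. By (B), after possibly exchanging the roles of $u$ and $v$, we may assume that $\mathsf H_j^kp_i\ne0$ near $\operatorname{supp}q$.

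Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Split $q=q_1+q_2$ with $q_1=q\,\chi(h^{-1/4}p_i)$. Both symbols lie in the class $S_{1/4}$. Moreover $q_2=h^{-1/4}p_i\tilde q$ with $\tilde q\in S_{1/4}$. Hence
$$\operatorname{Op}_h(q_2)=-\mathrm ih^{3/4}Z_i\operatorname{Op}_h(\tilde q)+O(h^{1/2}),$$
and $q_2$ contributes at most $Ch^{1/2}\|u\|\|v\|_{(i)}$. If $k=0$, then $q_1=0$ for small $h$ and we are done.

Let $k\ge1$ and $Q=\operatorname{Op}_h(q_1)$. Since $\|e^{tZ_j}u-u\|\le t\|Z_ju\|$,
$$\|Qu\|^2\le\frac2\tau\int_0^\tau\|Qe^{tZ_j}u\|^2dt+C\tau^2\|Z_ju\|^2.$$
By Egorov's theorem, the first term is the quadratic form of an operator whose principal symbol is twice a time average of $|q_1|^2$ along $\Phi_j$.

Along a short orbit meeting $\operatorname{supp}q$, the $k$th derivative of $p_i$ is bounded away from zero. By the sublevel set estimate, the orbit spends time $O(h^{1/(4k)})$ in $\operatorname{supp}q_1$. Therefore
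$$\|Qu\|^2\le C\big(\tau^{-1}h^{1/(4k)}+h^{1/4}+\tau^2\big)\|u\|_{(j)}^2 .$$
Take $\tau=h^{1/(12k)}$. ∎

We now use Sobolev spaces of variable order, as in [FS, DZ]. Given $G=\mu\log|\xi|+q$ with $\mu,q\in C^\infty(S)$, choose an invertible pseudodifferential operator $\Gamma$ with principal symbol $e^G$. The norm $\|u\|_G=\|\Gamma u\|$ defines a space $H^\mu$ that depends only on $\mu$. We need three standard facts.

* Smooth functions are dense in $H^\mu$.
* If $\mu\ge\mu'$ then $H^\mu\subset H^{\mu'}$, compactly if $\mu>\mu'$.
* Complex interpolation between $H^\mu$ and $H^{\mu'}$ at the midpoint gives $H^{(\mu+\mu')/2}$. This is the three-lines theorem applied with the symbols $|\xi|^{(1-z)\mu+z\mu'}$.

Put $C_*=2+\max_i\sup\big(|M_{ii}+\tfrac12\operatorname{div}b_i|+|\mathsf H_i\log|\xi||\big)$.

**Lemma 3.3.** Let $L\ge0$ and suppose $\mathsf H_iG\ge L+C_*$ on $\Sigma_i\cap\{|\xi|\ge1\}$. For large $\omega$,
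$$\|B_{i,d}f\|_G\le\frac C\omega\|f\|_G,\qquad\|B_{i,d}f\|_G\le\frac{\|f\|_G}{\omega+L+1}+C_\omega\|f\|_{H^{\mu-2}} .$$

*Proof.* Put $v=\Gamma B_{i,d}f$ and $g=\Gamma f$. The symbol calculus gives
$$g=\big(\omega-d\Delta-Z_i+\operatorname{Op}(\mathsf H_iG+M_{ii}+\tfrac12\operatorname{div}b_i)+dE_1+E_{-1}\big)v,\tag{3.2}$$
where $E_{\pm1}$ has order $\pm1+\eta$ for every $\eta>0$.

Write $\mathsf H_iG=a_1\log|\xi|+a_0$ with $a_0,a_1\in C^\infty(S)$. On $S_i$ we have $a_1\ge0$ and $a_0\ge L+C_*$. Since $S_i$ is a regular level set, these inequalities can be made global by subtracting smooth multiples of $p_i/|\xi|$. So the symbol inside $\operatorname{Op}$ in (3.2) equals $a+ep_i$, where $a\ge L+2$ has order $\eta$ and $e$ has order $-1+\eta$.

Pair (3.2) with $v$ and apply the sharp Gårding inequality. We also use
$$d|\langle E_1v,v\rangle|\le Cd\|v\|^2_{3/4}\le d\|\nabla v\|^2+C\|v\|_{-1/4}^2 .$$
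The result is
$$(\omega+L+2)\|v\|^2\le\|g\|\|v\|+C\big(\|Z_iv\|_{-1/4}+\|v\|_{-1/4}\big)\|v\|_{-1/4}.$$
Lemma 3.1 with $t=-1/4$, applied to (3.2), gives
$$\|Z_iv\|_{-1/4}+d\|v\|_{7/4}\le C(\|g\|+\|v\|+d\|v\|_1).$$
The last term is absorbed by interpolation. Hence
$$(\omega+L+2)\|v\|^2\le\|g\|\|v\|+C(\|g\|+\|v\|)\|v\|_{-1/4},\tag{3.3}$$
with $C$ independent of $\omega$. This proves the first estimate.

By the choice of $C_*$, the same argument applies to $G-\frac14\log|\xi|$. It gives $\|v\|_{-1/4}\le C\|g\|_{-1/4}$. Then (3.3) yields
$$\|v\|\le(\omega+L+2)^{-1}\|g\|+C\|g\|^{1/2}\|g\|_{-1/4}^{1/2}.$$
Interpolating $\|g\|_{-1/4}$ between $\|g\|$ and $\|g\|_{-2}$ gives the second estimate. ∎

### The coupled resolvent

Assume (B) and (T). Fix $L,r_0>0$ and put $\delta=\varepsilon/8$. By Proposition 2.3, choose the $G_i$ so that $|\mu_i-\mu_j|<\delta$ and $G_i+r\log|\xi|$ satisfies the hypothesis of Lemma 3.3 for all $|r|\le r_0+4$. Twice these functions then satisfy it too. Put
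$$\mathcal H^r=\bigoplus_iH^{\mu_i+r},$$
with the corresponding norms.

Let $A$ be minus the off-diagonal part of $M$. Set
$$B_d=\operatorname{diag}(B_{i,d}),\qquad K_d=\sum_{k\ge1}B_d(AB_d)^k,\qquad R_d=(P_d+\omega)^{-1}=B_d+K_d .$$

**Proposition 3.4.** For large $\omega$, the operator $K_d$ is uniformly bounded $\mathcal H^r\to\mathcal H^{r+2\delta}$ for $|r|\le r_0+2$, and $H^t\to H^{t+2\delta}$ for $|t|\le N$. For $|r|\le r_0$,
$$\|R_df\|_{\mathcal H^r}\le\frac{\|f\|_{\mathcal H^r}}{\omega+L}+C_\omega\|f\|_{\mathcal H^{r-2}},\qquad\|R_d-R_0\|_{\mathcal H^r\to\mathcal H^{r-2}}\le Cd.\tag{3.4}$$

*Proof.* Let $i\ne j$. By Lemma 3.2, $B_{i,d}A_{ij}B_{j,d}$ maps $L^2$ to $H^{8\delta}$ with norm $O(1)$. By Lemma 3.3 it maps $H^{2(\mu_j+r)}$ to $H^{2(\mu_i+r-\delta)}$ with norm $O(\omega^{-2})$. Interpolation gives
$$\|B_dAB_d\|_{\mathcal H^r\to\mathcal H^{r+3\delta}}=O(\omega^{-1}).$$
The operator $A$ maps $\mathcal H^r$ to $\mathcal H^{r-\delta}$. So $(AB_d)^2$ maps $\mathcal H^r$ to $\mathcal H^{r+2\delta}$ with norm $O(\omega^{-1})$. The bound on $K_d$ now follows from
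$$K_d=\big(B_dAB_d+B_d(AB_d)^2\big)\big(1-(AB_d)^2\big)^{-1}.$$
For the spaces $H^t$, use Lemma 3.1 in place of Lemma 3.3.

The first inequality in (3.4) follows from Lemma 3.3, the bound $\|K_df\|_{\mathcal H^r}\le C\|f\|_{\mathcal H^{r-2\delta}}$, and interpolation. The second follows from $R_d-R_0=dR_d\Delta R_0$. ∎

## 4. Proof of Theorem B

We use the theorem of Keller and Liverani [KL] in the following form.

> Let $\mathcal H\subset\mathcal H'$ be a compact embedding. Let the operators $T_d$ be uniformly bounded on $\mathcal H'$, with $\|T_df\|_{\mathcal H}\le\alpha\|f\|_{\mathcal H}+C\|f\|_{\mathcal H'}$ and $\|T_d-T_0\|_{\mathcal H\to\mathcal H'}\le Cd$. Then the spectrum of $T_0$ on $\mathcal H$ in $|z|>\alpha$ consists of isolated eigenvalues of finite multiplicity. On compact subsets of $|z|>\alpha$ avoiding them, $(z-T_d)^{-1}$ exists and is uniformly bounded on $\mathcal H$ for small $d$. For a small circle around such an eigenvalue, the spectral projectors of $T_d$ and $T_0$ have equal rank for small $d$.

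By (3.4), this applies to $R_d$ on each $\mathcal H^r$ with $|r|\le r_0$, where $\alpha=1/(\omega+L)$. We take $\omega>L$. Thus
$$\mathcal R_d(\lambda)=R_d\big(1-(\lambda+\omega)R_d\big)^{-1}$$
is meromorphic in the disc $|\lambda+\omega|<\omega+L$, which contains $|\lambda|<L$. Near $-\omega$ it agrees with $(P_d-\lambda)^{-1}$ on smooth functions. Its residues are minus the spectral projectors of $R_d$. Their ranks can be computed on the dense subspace $C^\infty$. Since $L$ is arbitrary, this proves part 1 and the convergence in part 2.

On a small circle around a resonance $\lambda_*$, the resolvent identity gives
$$\mathcal R_d=\sum_{l<n}d^l\,\mathcal R_0(\Delta\mathcal R_0)^l+d^n\,\mathcal R_d(\Delta\mathcal R_0)^n .$$
With $r_0=2n$, the last term is $O(d^n)$ from $\mathcal H^0$ to $\mathcal H^{-2n}$. Let $\Pi_d$ be the spectral projector of the circle. Contour integration shows that $\langle\Pi_df,g\rangle$ and $\langle P_d\Pi_df,g\rangle$ have complete expansions in $d$ for smooth $f$ and $g$.

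Choose smooth $f_a,g_b$, $1\le a,b\le k$, with $\langle\Pi_0f_a,g_b\rangle=\delta_{ab}$. For small $d$, the vectors $\Pi_df_a$ form a basis of the range of $\Pi_d$. In this basis $P_d$ is a $k\times k$ matrix with a complete expansion in $d$. Its leading term has the single eigenvalue $\lambda_*$. This proves the rest of part 2.

In the cooperative case, comparison with $\mathbf 1$ shows that $\lambda_d$ is bounded. By part 2 it converges to a real resonance $\lambda_*$ of least real part. By positivity, $\langle\mathcal R_0(\lambda)f,g\rangle$ is holomorphic for $\operatorname{Re}\lambda<\Lambda(X)$. Hence $\Lambda(X)\le\lambda_*$.

By Landau's theorem, the Laplace transform of a nonnegative function is singular at its abscissa of convergence. Applied to $\langle\mathcal S_t^X\mathbf 1,\mathbf 1\rangle$, this shows that $\Lambda(X)$ is a resonance. So $\Lambda(X)=\lambda_*$. ∎

## 5. Proof of Theorem A

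Let $\gamma$ be the least value of $\gamma_i(\sigma)$ over critical elements $\sigma\subset\Omega$, with $\gamma=\infty$ if there are none.

### Step 1. If $\gamma<\infty$, then $\Lambda(\Omega)<\gamma$

Let $\gamma=\gamma_i(\sigma)$ and fix $j\ne i$. In a small neighbourhood $U\Subset\Omega$ of $\sigma$, take a narrow cone field around the strong unstable bundle of $\sigma$.

Let $\mathcal W$ be the family of discs that have the dimension of this bundle and a small fixed radius, are tangent to the cones, and are centred on the local stable manifold close to $\sigma$. If $\sigma$ is attracting, the discs are points.

For $W\in\mathcal W$ and $0\le\tau\le\eta$, with $\eta$ small, the disc $\phi_j^\tau W$ is tangent to slightly wider cones and still crosses the local stable manifold. By the inclination lemma [PM], there is $T$ with the following property. For all $t\ge T$, the map $\phi_i^t\phi_j^\tau$ sends a subdisc of $W$ onto a member of $\mathcal W$, along paths that stay in $U$.

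By hyperbolicity, an orbit of $\phi_i$ that stays in $U$ during $[0,t]$ is at time $s$ within $Ce^{-c\min(s,t-s)}$ of $\sigma$. A transported plane in the cone is within a distance of the same form from the strong unstable bundle. These errors have bounded integrals. So on the subdisc, the weight $e^{-\int M_{ii}}$ divided by the Jacobian is at least $ce^{-\gamma t}$.

Expand $\mathcal S^\Omega_t$ according to the switching times, and keep only the paths made of $k$ such pairs of segments. Change variables $k$ times, and integrate over discs in $\mathcal W$ that foliate an open set. For $\gamma-1<\lambda<\gamma$ this gives
$$\int_0^\infty e^{\lambda t}\|\mathcal S^\Omega_t\mathbf 1\|_{L^1}\,dt\ge c'\sum_{k\ge1}\Big(c'\eta\int_T^\infty e^{(\lambda-\gamma)t}dt\Big)^k .$$
The series diverges when $\lambda$ is close to $\gamma$. Hence $\Lambda(\Omega)<\gamma$.

### Step 2. Paths with many switches and paths with few

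Fix $\lambda_1<\gamma$. Add to $M$ a smooth scalar function that vanishes on $\overline\Omega$ and is large on the critical elements outside $\overline\Omega$. Nothing changes in $\Omega$.

By Kifer's theorem, the principal eigenvalue of each $P_{i,d}$ on $X$ now has a limit greater than $\lambda_1$. By Theorem B, all resonances of the uncoupled system have real part greater than $\lambda_1$.

Take $L>|\lambda_1|$ and $\omega$ large. For $-\omega<\lambda\le\lambda_1$ put $\kappa=\lambda+\omega$. By §4, the spectral radius of $(\lambda_1+\omega)B_0$ on $\mathcal H^0$ is less than one. The uniform resolvent bounds and Cauchy's formula then give $\vartheta<1$ such that, for small $d$,
$$\|(\kappa B_d)^k\|_{\mathcal H^0\to\mathcal H^0}\le C\vartheta^k .$$

Fix $n\ge N/\delta$ and expand
$$(\kappa R_d)^\ell=(\kappa B_d+\kappa K_d)^\ell=F+G .$$
Here $F$ collects the products with at least $n$ factors $K_d$, and $G$ collects the others. Both operators are positive.

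We have $\|G\|_{\mathcal H^0\to\mathcal H^0}\le C\ell^n\vartheta^\ell$. Fix $\ell$ so that this is at most $1/2$. By Lemma 3.1 and Proposition 3.4, $F$ is uniformly bounded $H^{-N}\to H^N$, hence $L^1\to L^\infty$. Thus
$$0\le Ff\le C_0\langle f,\mathbf 1\rangle\mathbf 1\quad(f\ge0),\qquad\langle G^k\mathbf 1,\mathbf 1\rangle\le C2^{-k}.\tag{5.1}$$

Now replace $B_d$ in the definitions of $K_d,R_d,F,G$ by the resolvent killed on leaving an open set $U\subset\Omega$. For $d>0$ we use only $U=\Omega$, where this is the Dirichlet resolvent. Killing decreases each of these positive operators, so **(5.1) still holds**. From here on all operators are killed, and we use no other estimate from §3.

### Step 3. A spectral radius that is continuous at $d=0$

Define
$$E=\sum_{k\ge0}G^k,\qquad a_k=\langle E(FE)^k\mathbf 1,\mathbf 1\rangle,\qquad\Theta=\int_0^\infty e^{\lambda t}\langle e^{-tP_d}\mathbf 1,\mathbf 1\rangle\,dt .$$
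By (5.1), $a_0\le C$ and $a_{k+l+1}\le C_0a_ka_l$. Therefore
$$r=r(U,d,\lambda):=\lim_{k\to\infty}a_k^{1/k}=\inf_k(C_0a_k)^{1/(k+1)}.\tag{5.2}$$

We have
$$\Theta=\sum_{j\ge0}\kappa^j\langle R_d^{j+1}\mathbf 1,\mathbf 1\rangle,\qquad\sum_ka_k=\sum_{j\ge0}\langle(\kappa R_d)^{\ell j}\mathbf 1,\mathbf 1\rangle .$$
Since $R_d\mathbf 1\le C\mathbf 1$, the two series converge together, and $\Theta\le C\sum a_k$. By (5.2),
$$\Theta<\infty\iff r<1.\tag{5.3}$$
For $d>0$, both conditions are equivalent to $\lambda<\lambda_d$.

*Continuity of $a_k$.* For $U=\Omega$, we claim that $B_d\to B_0$ strongly on $L^2$. The points whose $b_i$-orbit is somewhere tangent to $\partial\Omega$ are critical values of the map $(y,t)\mapsto\phi^t_i(y)$ on $\partial\Omega\times\mathbb R$. By Sard's theorem they form a null set. Any other orbit either stays in $\Omega$ or exits transversally.

The diffusion converges in probability to the flow on bounded time intervals. So the Feynman–Kac formula gives bounded almost everywhere convergence for continuous data. The uniform $L^2$ bound proves the claim.

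It follows that $F$ and $G$ converge strongly. By (5.1), the term $\langle G^{l_0}FG^{l_1}\cdots FG^{l_k}\mathbf 1,\mathbf 1\rangle$ of $a_k$ is at most $C^{k+1}2^{-l_0-\dots-l_k}$. By dominated convergence, each $a_k$ is continuous at $d=0$. For the same reason it is continuous in $\lambda$, for every $U$.

*Continuity of $r$.* By (5.2), $r$ is upper semicontinuous in both of these limits. For lower semicontinuity, put $h=E\mathbf 1$. Then $h\ge\mathbf 1$ on $U$ and $\|h\|_{L^1}=a_0$.

Consider $\mathcal N=EF$ on $L^2(U\times\{1,\dots,m\},h^{-1}dx)$. With respect to $dy$ it has a kernel between $0$ and $C_0h(x)$. Hence its Hilbert–Schmidt norm satisfies $\|\mathcal N\|_{HS}\le C_0a_0$. By (5.1) we also have
$$a_k\le a_0\|\mathcal N^k\|,\qquad\|\mathcal N^{k+2}\|\le C_0^2a_0a_k .$$
So $r$ is the spectral radius of $\mathcal N$.

Let $\nu_l$ be the eigenvalues of $\mathcal N$. We have $\sum|\nu_l|^2\le\|\mathcal N\|_{HS}^2$ and Carleman's inequality [DS, XI.6],
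$$\|(1-z\mathcal N)^{-1}\|\le\exp\Big(\frac{1+|z|^2\|\mathcal N\|_{HS}^2}{2}\Big)\Big/\prod_l\big|(1-z\nu_l)e^{z\nu_l}\big| .$$
Suppose $r\le\rho<\rho'$. On $|z|=1/\rho'$, the right side is bounded in terms of $\rho$, $\rho'$ and the Hilbert–Schmidt bound alone. Cauchy's formula gives $a_k\le C(\rho,\rho')\rho'^k$. This inequality passes to the limit in $d$ or in $\lambda$. So $r$ is also lower semicontinuous, hence continuous.

### Step 4. The limit

The ratio $r/\kappa^\ell$ is nondecreasing in $\lambda$. So $r$ is strictly increasing wherever it is positive.

If $\lambda<\Lambda(\Omega)$, then $r(\Omega,0,\lambda)<1$ by (5.3). By continuity, $\lambda<\lambda_d$ for small $d$. By (5.2) and submultiplicativity, $\Theta$ is then bounded uniformly in small $d$.

If $\Lambda(\Omega)<\lambda\le\lambda_1$, then $r(\Omega,0,\lambda)>1$. So $\lambda_d\le\lambda$ for small $d$.

The number $\lambda_1<\gamma$ was arbitrary. Together with Step 1, this proves $\lambda_d\to\Lambda(\Omega)$, and also part 3.

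### Step 5. Cells

Clearly $\Lambda(D)\ge\Lambda(\Omega)$ for every cell. So we may assume $\Lambda(\Omega)<\infty$. Choose $\lambda_1>\Lambda(\Omega)$, and take $d=0$ and $\lambda=\Lambda(\Omega)$. By continuity, $r=1$.

Write $x\Rightarrow y$ if $x\to y$ along a path whose endpoint is a submersive function of its positive durations. This is an open relation. By Sard's theorem, for each $x$, almost every $y$ with $x\to y$ satisfies $x\Rightarrow y$. Hence the kernel of $\mathcal N$ vanishes almost everywhere outside this relation.

For $k\ge2$, the trace of $\mathcal N^k$ is therefore an integral over cycles
$$x_0\Rightarrow x_1\Rightarrow\dots\Rightarrow x_{k-1}\Rightarrow x_0 .$$
By openness, the class of such a cycle contains a neighbourhood of $x_0$, so it is a cell. Thus $\mathcal N$ and $\bigoplus_D1_D\mathcal N1_D$ have the same traces of all powers $k\ge2$. They therefore have the same regularized determinant and the same nonzero eigenvalues. So some $1_D\mathcal N1_D$ has an eigenvalue of modulus one.

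A path between two points of $D$ stays in $D$. Hence $1_D\mathcal N1_D$ is the operator $EF$ for $U=D$. The eigenfunction is bounded by a multiple of the corresponding $h$, so $r(D,0,\lambda)\ge1$. By (5.3), $\Lambda(D)\le\lambda$. This proves part 1.

On any minimizing cell, continuity gives $r(D,0,\lambda)=1$. The Krein–Rutman theorem gives a nonzero $v\ge0$ in $L^1$ with $EFv=v$. Then $v=Fv+Gv=(\kappa R_0)^\ell v$. So $w=\sum_{k<\ell}(\kappa R_0)^kv$ satisfies $\kappa R_0w=w$. Since $R_0$ is the resolvent of $\mathcal S^D_t$ on $L^1$, part 2 follows.

### Step 6. Neumann conditions

The principal Neumann eigenvalue is at most the Dirichlet one, so only a lower bound is needed.

Let $s$ be the signed distance to $\partial\Omega$, negative inside. Choose $\eta,\beta>0$ so that $s$ is smooth and $b_i\cdot\nabla s\le-2\beta$ on $|s|\le4\eta$, for all $i$. The domain $\Omega'=\{s<\eta\}$ has the same cells as $\Omega$. By part 1, $\Lambda(\Omega')=\Lambda(\Omega)$.

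Fix $\lambda<\Lambda(\Omega)$. Let $w>0$ solve $(P_d-\lambda)w=\mathbf 1$ in $\Omega'$ with Dirichlet conditions. By Step 4, $\|w\|_{L^1}=\Theta\le C$. Interior estimates on balls of radius $d$ give $\|w\|_{C^1(\overline\Omega)}\le Cd^{-N-1}$.

Let $\chi\geq0$ be a cutoff equal to $0$ for $s\le-3\eta$ and to $1$ for $s\ge-2\eta$. Put
$$\psi=w+\chi(s)\,e^{\beta(s+\eta)/d}\,\mathbf 1 .$$
Applying $P_d-\lambda$ to the exponential multiplies each component by at least $\beta^2/d-C$. The cutoff errors are exponentially small, while the normal derivative of the added term on $\partial\Omega$ is exponentially large.

So for small $d$ we have $\psi>0$ and $(P_d-\lambda)\psi\ge0$ in $\Omega$, and $\partial_\nu\psi\ge0$ on $\partial\Omega$. By the comparison principle, the Neumann eigenvalue is at least $\lambda$. ∎

## 6. Proof of Theorem C

### Condition (B)

The condition is open by compactness of $S$. For density, fix $i\ne j$. Common zeros of $b_i$ and $b_j$ have codimension $2N$ in the jet space.

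Where $b_i(x)\ne0$, the vectors $\operatorname{ad}_{b_i}^kb_j(x)$, $0\le k<2N$, depend submersively on the jet of $b_j$, even among gradients. Indeed, add $\nabla g$ to $b_j$, where the $k$-jet of $g$ vanishes at $x$. This leaves the earlier vectors unchanged. It changes the $k$th by $\nabla^{k+1}g(b_i,\dots,b_i,\cdot)$, which is arbitrary.

The nonspanning $2N$-tuples of vectors form a finite union of manifolds of codimension at least $N+1$. By Thom's transversality theorem, a generic tuple of drifts avoids both exceptional sets.

### Condition (T)

We work among tuples of Morse gradients, or among tuples of Morse–Smale fields. Each orbit then converges in both time directions to one of finitely many hyperbolic critical elements.

The tuples admitting a ray on $\mathbb R$ with at most $n$ flights, $|\xi(0)|=1$ and $\sup|\xi|\le n$ form a closed set. So (T) defines a $G_\delta$ set, and it remains to prove density. The difficulty is that a ray may cross the same arc several times, so the effects of a perturbation may cancel.

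First move the fields, or the functions $f_i$, by small diffeomorphisms so that critical elements of different fields are transverse.

Call a perturbation $v=(v_i)$ *admissible* if each $v_i$ is a gradient that vanishes near the critical elements of $b_i$. Choose admissible $v^1,v^2,\dots$ whose multiples are dense among admissible perturbations, in the topology of test functions off the critical elements. Scale them so that all tuples
$$b+\sum_la_lv^l,\qquad a_l\in[-1,1],$$
are smooth, lie in a given neighbourhood of $b$, and have the same hyperbolic critical elements. Take the $a_l$ independent and uniformly distributed. We show that (T) holds almost surely.

Consider rays $\rho$ of two types:

* (I) bounded rays on $\mathbb R$;
* (II) rays on a compact interval whose initial and final covectors are conormal to critical elements.

For admissible $v$ put $I_\rho(v)=\int\xi(t)\big(v_{i(t)}(x(t))\big)\,dt$. The integrand has compact support.

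**Claim 1.** Almost surely, $I_\rho(v)=0$ for all such $\rho$ and all admissible $v$.

Fix $l$, and freeze all parameters except $a=a_l$. For type (II), let $Y$ and $Y'$ be the two critical elements.

For type (I), restrict the ray to a long compact interval. It then starts on a local unstable manifold $Y$ and ends on a local stable manifold $Y'$. Take these so small that they do not depend on $a$. The end covectors annihilate the drift and, by boundedness, the strong unstable or strong stable directions. So they are conormal to $Y$ and $Y'$.

In both cases consider
$$\Psi(a,y,t)=\phi_{i_k}^{t_k}\cdots\phi_{i_1}^{t_1}(y),\qquad y\in Y.$$
The final covector annihilates $TY'$ and the image of $D_{y,t}\Psi$. By variation of constants, its value on $\partial_a\Psi$ is $I_\rho(v^l)$.

Write the condition $\Psi\in Y'$ locally as $\psi=0$, using defining functions of $Y'$. If $I_\rho(v^l)\ne0$, then $\operatorname{rank}D\psi>\operatorname{rank}D_{y,t}\psi$ at our point. Choose a maximal set of components of $\psi$ with independent differentials there. Their zero set is locally a manifold, and our point is a critical point of the function $a$ on it.

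Countably many such manifolds cover all cases. By Sard's theorem, the exceptional values of $a$ form a null set. The exceptional set of parameter sequences is a projection of a Borel set, hence measurable. Fubini's theorem and the density of the $v^l$ prove the claim.

Call a flight *critical* if its base lies in a critical element of its own field.

**Claim 2.** Suppose $I_\rho=0$. Let $x$ lie on a noncritical $i$-flight and not be an endpoint of any flight. Then the covectors of all passages of $i$-flights through $x$ sum to zero.

Near $x$, these flights cover one embedded arc. The sum $\bar\xi$ of their covectors is smooth and conormal to the arc. Choose $g$ supported near $x$ with $dg=\chi\bar\xi$ on the arc, where $\chi\ge0$ and $\chi(x)=1$. Perturbing $b_i$ by $\nabla g$ gives $0=I_\rho=\int\chi|\bar\xi|^2dt$. This proves the claim.

Now suppose that a tuple satisfying the conclusion of Claim 1 has a bounded ray on $\mathbb R$. If its first flight were noncritical, points far back on it would be passed only once by flights of that field. This contradicts Claim 2. So the first flight is critical, and likewise the last.

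Consider the part $\rho|_{[t_0,t_1]}$ between two consecutive critical flights. It is of type (II), and all its flights are noncritical. For every smooth vector field $V$, Claim 2 gives
$$\xi(V)\Big|_{t_0}^{t_1}=\int_{t_0}^{t_1}\xi\big([b_{i(t)},V]\big)\,dt=0 .$$
Since $V$ is arbitrary, $\rho(t_0)=\rho(t_1)$. The two critical elements thus share a nonzero conormal covector. By transversality, they are the same element of the same field.

Delete all these parts. What remains is a bounded nonzero orbit in the conormal bundle of a single critical element. This contradicts hyperbolicity. ∎
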